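# Quadrangular embeddings of arbitrary dense graphs, and the number of minimal quadrangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Ellingham and Ye proved that, whenever Euler's formula allows it and $t\le n-4$, *some* graph obtained from $K_n$ by deleting $t$ edges has a quadrangular embedding, with one small exception. We prove that for large $n$ *every* such graph has one. The same holds for every graph of minimum degree at least $(n+n^{11/12})/2$, and the constant $1/2$ is best possible. This determines all graphs of minimal quadrangulations for all but finitely many surfaces. We also show that a surface of Euler genus $\gamma$ has $\gamma^{(1+o(1))\gamma}$ minimal quadrangulations.

## 1. Introduction

Graphs are finite and simple. A *quadrangulation* of a closed connected surface $\Sigma$ is a cellular embedding in which every face is bounded by a 4-cycle. If the graph has $n$ vertices and $m$ edges, Euler's formula gives
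$$\chi(\Sigma)=n-m/2. \tag{1}$$
A quadrangulation is *face-simple* if any two faces share at most one edge. It is *minimal* if its order is the least possible for $\Sigma$; this order is denoted $n(\Sigma)$.

### Previous results

Hartsfield and Ringel [5] and Liu et al. [11] determined which complete graphs have quadrangular embeddings. Liu, Ellingham and Ye [10] proved the following. If $0\le t\le n-4$, $m=\binom n2-t$ and $\Sigma$ satisfies (1), then some graph with $n$ vertices and $m$ edges quadrangulates $\Sigma$, unless $\Sigma$ is the Klein bottle. Hence
$$n(\Sigma)=\left\lceil \tfrac12\left(5+\sqrt{25-16\chi(\Sigma)}\right)\right\rceil$$
for every surface other than the sphere and the Klein bottle.

The strongest version known to us is due to Abusaif, Singh and Sun [1]: for $n\ge6$ the embedding can be chosen face-simple, with a vertex adjacent to all others. In both papers the construction dictates which edges are missing. The graph is also chosen by the construction in the recent solution of Pisanski's conjecture by Metzger and Ulrigg [12]. For random bipartite and quasirandom graphs, Jing and Mohar [6] obtained embeddings in which almost all faces have the least possible length.

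As for enumeration, Korzhik and Voss [8] constructed exponentially many quadrangular embeddings of $K_{8s+5}$, and Korzhik [7] constructed superexponentially many.

### New results

Let $\delta_2(G)$ be the least number of common neighbours of two distinct vertices of $G$.

**Theorem 1.** *There is an $n_0$ with the following property. Let $G$ have $n\ge n_0$ vertices and $m$ edges, and suppose that at least one of the following holds:*

- **(A)** $\delta_2(G)\ge n^{11/12}$;
- **(B)** $m\ge\binom n2-(n-4)$.

*Then $G$ has a face-simple quadrangular embedding in every surface, orientable or not, that satisfies (1).*

Condition (A) holds whenever the minimum degree is at least $(n+n^{11/12})/2$. Thus (B) replaces "some graph" by "every graph" in [1, 10], while (A) allows up to $(1/4-o(1))n^2$ missing edges.

**Theorem 2.** *Fix $\rho>0$. Suppose $G$ satisfies (B) or $\delta_2(G)\ge\rho n$, and $\Sigma$ satisfies (1). Then the number of nonisomorphic quadrangular embeddings of $G$ in $\Sigma$ is $n^{(1+o(1))m}$. The same holds for face-simple ones.*

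**Corollary 3.** *For all but finitely many surfaces $\Sigma$, a graph is the graph of a minimal quadrangulation of $\Sigma$ if and only if it has $n(\Sigma)$ vertices and $2n(\Sigma)-2\chi(\Sigma)$ edges. The number of nonisomorphic minimal quadrangulations of $\Sigma$ is $\gamma^{(1+o(1))\gamma}$, where $\gamma=2-\chi(\Sigma)$.*

The next result extends, for large $n$, the genus formulas proved in [11] for complete graphs.

**Theorem 4.** *Let $n$ be large and let $G$ satisfy (A). Among cellular embeddings of $G$ whose faces all have even length, or all have length at least four, the least orientable genus is $\lceil (m-2n+4)/4\rceil$ and the least nonorientable genus is $\lceil (m-2n+4)/2\rceil$.*

We do not compute $n_0$, and we claim nothing new for small $n$.

**Sharpness.** Deleting $n-3$ edges at one vertex of $K_n$ leaves a vertex of degree two, which rules out face-simplicity. So $n-4$ is best possible in (B).

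The graph $K_{1,k,k}$ has minimum degree $(n+1)/2$ and no quadrangular embedding. Indeed, some face at the apex $p$ would contain a path $apb$ with $a,b$ in different large parts, and such $a,b$ have no second common neighbour. For even $k$, a nonorientable surface satisfies (1). After deleting two disjoint edges between the large parts, an orientable surface does, and the obstruction remains. So the minimum degree constant $1/2$ is best possible in both cases.

### Method and tools

We allow a vertex to have several copies on the surface, and merge the copies at the very end. The handles are Hartsfield's, as presented in [10], and the merging operation is a variant of Bouchet's diamond sum [2]. Section 3 refines Kotzig's classical decomposition of a connected graph of even size into two-edge paths. Gluing two cycle packings, as in Section 6, is an idea used in [6, 14].

We use three standard results.

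- **Chernoff's bound** [4]. A binomial or hypergeometric variable $X$ with mean $\mu$ satisfies $\Pr(|X-\mu|\ge a\mu)\le2e^{-a^2\mu/3}$ for $0<a\le1$.
- **Kővári–Sós–Turán** [9]. For fixed $s$, an $n$-vertex graph without $K_{s,s}$ has $O(n^{2-1/s})$ edges.
- **Ringel** [13]. The graphs $K_{4,4}$ and $K_{4,5}$ quadrangulate the nonorientable surfaces of Euler characteristic $0$ and $-1$, respectively.

## 2. Patches and three operations

A *patch* in a graph $H$ is a disjoint union $S$ of quadrangulations, possibly empty, with a labelling $V(S)\to V(H)$ that maps the edges of $S$ injectively to edges of $H$. The edges in the image are *used*. The vertices labelled $v$ are the *copies* of $v$. A patch is orientable if all its components are.

A *diagonal* of a face is a pair of opposite vertices. Its ends have a common neighbour, so they have different labels. A *marking* selects one diagonal, called a *mark*, in each of some set of faces. The same pair may be marked in several faces. The *load* of a label $v$ is the number of marks containing a copy of $v$.

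Give each face a direction, coherently on every orientable component. We always write faces in their directions.

**Handle.** Let $\{x,y\}$ and $\{u,w\}$ be marked in faces $(xayb)$ and $(ucwd)$. Suppose the labels of $x,u,y,w$ form, in this order, a 4-cycle of unused edges. Join the two faces by a tube and draw the four edges along it. The two faces are replaced by
$$(xayu),\quad(xwyb),\quad(ucwx),\quad(uywd). \tag{2}$$
The vertex set is unchanged. Each of the two marked pairs is a diagonal of two new faces, and we keep it marked in one of them.

**Transfer.** Let $U=\{u,u'\}$, $X=\{x,x'\}$ and $Y=\{y,y'\}$ be marks with six distinct labels. Suppose the labels of $U$ are joined to those of $X\cup Y$ by eight unused edges. Add a handle between the face $(uau'b)$ of $U$ and the face of $X$, written starting at $x'$. This creates $(uau'x')$ and $(uxu'b)$. Keep $U$ marked in the first of these. Add a handle between the second and the face of $Y$, written starting at $y$. This creates the face $(uxu'y)$, in which we mark $\{x,y\}$.

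Thus a transfer keeps all old marks and creates the mark $\{x,y\}$ in a face consisting of four newly used edges.

**Splice.** Let $\{x,y\}$ and $\{x',y'\}$ be marked in $(xayb)$ and $(x'cy'd)$. Suppose $x,x'$ are distinct copies of one label and $y,y'$ are distinct copies of another. Slit both faces along their marked diagonals and glue the two slits to each other. This identifies $x$ with $x'$ and $y$ with $y'$, and replaces the two faces by
$$(xayd),\quad(xcyb).$$
The cyclic orders at $x$ and $x'$ merge into one cyclic order, as do those at $y$ and $y'$. The labelling remains injective on edges, so the graph remains simple. The two marks disappear and all others remain.

Each operation produces a patch and preserves all unmarked faces. Topologically, a handle or splice removes two discs and glues the resulting boundary circles. It therefore preserves nonorientability and the parity of $\chi$. Old edges keep their directions of traversal, and each new edge is traversed once in each direction. So orientability is preserved too.

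## 3. A decomposition into cherries

In Sections 3 and 4, $n$ is sufficiently large and $\frac12n^{-1/12}\le\rho\le1$. Put
$$\ell=\lceil n^{1/5}\rceil,\qquad L=\lceil n^{1/3}\rceil,\qquad h=2^{-35}\rho^6n,\qquad\kappa=2^{-50}.$$
Each of
$$\rho^2\ell,\qquad \rho L/\ell,\qquad \rho^7n/L \tag{3}$$
grows at least as fast as a fixed positive power of $n$.

A *cherry* is a path $uxu'$, with *centre* $x$ and *ends* $\{u,u'\}$. A pair of distinct elements of $[n]=\{1,\dots,n\}$ is *short* if they differ by at most $\ell$.

**Lemma 5.** *Let $G$ have $n$ vertices, an even number of edges, and $\delta_2(G)\ge\rho n$. We can identify $V(G)$ with $[n]$ and partition $E(G)$ into cherries whose ends are short pairs, so that the partition contains three disjoint families with the following properties.*

1. ***Starters.*** *Each short pair is the pair of ends of exactly three starters. Each vertex is the centre of at most $L$ starters.*
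2. ***Spacers.*** *For each short pair $U$, every interval of $2L$ elements of $[n]$ contains the centre of a spacer with ends $U$.*
3. ***Spares.*** *If a set $X$ of four vertices has at least $\rho^3n/8$ common neighbours, then there are at least $h$ pairs $U$ such that every $x\in X$ is the centre of a spare with ends $U$.*

*Proof.* Number the vertices uniformly at random. Independently give each edge a uniformly random direction and a uniformly random colour from $\{1,2,3,4\}$.

The spares are the cherries with ends of the form $\{2i-1,2i\}$ whose edges both have colour 1 and point away from the centre. They are edge-disjoint.

Fix $X$ as in property 3, and let $Y$ be its common neighbourhood. By Chernoff's bound, each of the following three assertions fails with superpolynomially small probability.

- Between $|Y|/3$ and $2|Y|/3$ of the positions $1,3,\dots,2\lfloor n/2\rfloor-1$ hold vertices of $Y$.
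- At least $|Y|^2/(10n)$ pairs $\{2i-1,2i\}$ lie in $Y$. Indeed, given the vertices in the positions above, this number is hypergeometric with mean at least $|Y|^2/(5n)$.
- At least $h$ of these pairs have the required four spares. Indeed, each does so independently with probability $8^{-8}$.

A union bound gives property 3 with probability $1-o(1)$. In the same way, with probability $1-o(1)$:

- for any two vertices, every interval of length $L$ contains at least $\rho L/200$ vertices sending colour-2 arcs to both;
- every vertex sends a colour-3 arc into every interval of length $\ell$;
- any two vertices have a common neighbour in colour 4.

Fix an outcome with all these properties.

Choose the starters greedily from colour-2 arcs, directed from centre to ends. A short pair has at least $\rho n/400$ possible centres. Each vertex lies in at most $2\ell$ short pairs, so previously chosen arcs exclude at most $12\ell$ centres. At most $3n\ell/L$ vertices are already the centre of $L$ starters. By (3), a choice remains.

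Next split $[n]$ into consecutive intervals of length $L$ and a shorter remainder. For each full interval $J$ and each short pair $U$, choose one spacer with ends $U$ and centre in $J$, again from colour-2 arcs directed away from the centre. Starters exclude at most $12\ell$ of the at least $\rho L/200$ candidates, and earlier spacers exclude at most $4\ell$. So this is possible, and property 2 follows.

An even number of edges remain, including all edges of colours 3 and 4. In this remaining digraph, an even number of vertices have odd outdegree. Reversing every edge of a colour-4 path changes the outdegree parity exactly at its two ends. Hence we can make all outdegrees even without changing colour 3.

At each vertex, list the outneighbours in increasing order and pair the first with the second, the third with the fourth, and so on. The colour-3 arcs ensure that these pairs are short. The resulting cherries complete the partition. ∎

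**Lemma 6.** *Let $G$ be a graph on $[n]$ with $\delta_2(G)\ge\rho n$. Let $A,B\subseteq[n]$ be nonempty, and forbid at most $\rho n/4$ vertices. Then there is a short pair $\{z,z'\}$ of unforbidden vertices with*
$$|A\cap N(z)\cap N(z')|\ge\rho^2|A|/8,\qquad |B\cap N(z)|\ge\rho|B|/2.$$

*Proof.* We have
$$\sum_z|A\cap N(z)|\,|B\cap N(z)|=\sum_{a\in A,\,b\in B}|N(a)\cap N(b)|\ge\rho n|A||B|.$$
So at least $\rho n/2$ vertices are adjacent to at least a $\rho/2$ fraction of each of $A$ and $B$. At least $\rho n/4$ of them are unforbidden, and some interval of length at most $\ell$ contains $k\ge\rho\ell/8$ of these.

On average, a vertex of $A$ has $\mu\ge k\rho/2$ neighbours among these $k$ vertices, and $\mu\ge2$ by (3). By convexity, it is adjacent on average to at least $\mu(\mu-1)\ge k^2\rho^2/8$ ordered pairs of them. Some pair therefore has the required properties. ∎

## 4. Extending a patch

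**Proposition 7.** *Let $S$ be a marked patch in a graph $H$ of minimum degree at least three. Let $\Sigma$ be a surface with $\chi(\Sigma)=|V(H)|-|E(H)|/2$, and let $V\subseteq V(H)$ have size $n$. Assume:*

- **(a)** *Either $V=V(H)$, or $V(H)=V\cup\{p\}$, where $p$ has exactly one copy and all edges at $p$ are used.*
- **(b)** *The graph $G$ of unused edges on $V$ satisfies $\delta_2(G)\ge\rho n$.*
- **(c)** *The marks cover exactly the vertices with labels in $V$, and every load is at most $\kappa\rho^7n$.*
- **(d)** *$S$ is orientable if and only if $\Sigma$ is, and $\chi(S)\equiv\chi(\Sigma)\pmod2$. Every component of $S$ is orientable or bipartite.*

*Then $H$ has a face-simple quadrangular embedding in $\Sigma$ that contains every unmarked face of $S$.*

*Proof.* Both $H$ and $S$ have an even number of edges, so $G$ does too. Apply Lemma 5 to $G$, and put $\Delta=2\kappa\rho^7n$. Neighbourhoods below refer to this fixed graph $G$.

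**Step 1: mark the short pairs.** For each short pair $U=\{u,u'\}$, select two or three of its starters so that an even number of cherries with ends $U$ remain. Add the corresponding spherical embedding of $K_{2,2}$ or $K_{2,3}$ to $S$ as a new component. Mark $U$ in one face, and mark the pair of centres in each other face. We refer to the first of these marks simply as $U$.

Call the resulting patch $S_1$. Its marks cover all vertices with labels in $V$, and each load is at most $\kappa\rho^7n+2\ell+2L\le\Delta$. Each $v\in V$ therefore has at most $\Delta$ copies. It has at least two, since it lies in at least two short pairs.

For every vertex $x$ of $S_1$ with label in $V$, fix a mark $\{x,\bar x\}$, and call $\bar x$ the *mate* of $x$. For $v<n$, let $v^*$ be the copy of $v$ in the mark $\{v,v+1\}$. Let $n^*$ be the copy of $n$ in the mark $\{n-1,n\}$. We use these particular marks to define the mates of the starred copies.

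**Step 2: list the marks that will be needed.** Put the copies of each $v\in V$ in a linear order. Call two consecutive copies a *join*. There are $r=|V(S_1)|-|V(H)|$ joins.

The number of unused edges is now divisible by four, so
$$|V(S_1)|=\chi(S_1)+\tfrac12|E(S_1)|\equiv\chi(\Sigma)+\tfrac12|E(H)|=|V(H)|\pmod2.$$
Thus $r$ is even. Also $r\ge n$, and each label has fewer than $\Delta\le r/2$ joins. Sort the joins by label and match the $i$th with the $(i+r/2)$th. Matched joins have different labels.

We make two kinds of *request* for new marks:

- for matched joins $\{x,x'\}$ and $\{y,y'\}$, request $\{x,y\}$ and $\{x',y'\}$;
- for each pair $\{v,w\}\subseteq V$ with $0<|v-w|\le2L$, request $\{v^*,w^*\}$.

There are at most $\Delta n+2Ln\le2\Delta n$ requests.

The *roots* of a request are the labels of its two vertices and of their mates. Each vertex lies in at most two requests of the first kind. A label has at most $\Delta$ copies and labels the mates of at most $\Delta$ vertices. It is therefore a root of at most $4\Delta$ requests of the first kind.

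Each starred copy lies in at most $4L$ requests of the second kind, and a label occurs on the mates of at most two starred copies. In total, each label is a root of at most $4\Delta+12L\le5\Delta$ requests.

**Step 3: fulfil the requests.** We treat the requests one at a time, using twelve spares for each. Call a label *heavy* if it is the centre of at least $h/10$ used spares. At any time, the number of heavy labels is at most
$$\frac{12\cdot2\Delta n}{h/10}\le\frac{\rho n}8.$$
Each request will use at most three spares with any given centre, and will use a heavy centre only if it is a root. So every label is always the centre of at most
$$h/10+3+15\Delta\le h/5 \tag{4}$$
used spares.

Consider a request $\{x_1,x_2\}$. Let $v_i$ and $\bar v_i$ be the labels of $x_i$ and $\bar x_i$. Note that $v_1\ne v_2$ and $v_i\ne\bar v_i$. Forbid the roots and the heavy labels. Apply Lemma 6 with
$$A=N(v_1)\cap N(\bar v_1),\qquad B=N(v_1)\cap N(v_2)$$
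to obtain a short pair $Z_1=\{z_1,z_1'\}$. Forbid its two vertices as well, and apply the lemma with
$$A=N(v_2)\cap N(\bar v_2),\qquad B=N(v_1)\cap N(v_2)\cap N(z_1)$$
to obtain $Z_2=\{z_2,z_2'\}$. Each of
$$X_1=\{v_1,\bar v_1,z_1,z_1'\},\quad X_2=\{v_2,\bar v_2,z_2,z_2'\},\quad X_3=\{v_1,z_1,v_2,z_2\}$$
consists of four distinct vertices with at least $\rho^3n/8$ common neighbours.

For each $j$, Lemma 5 gives at least $h$ pairs that are the ends of spares centred at all four vertices of $X_j$. By (4), at most $4h/5$ of these pairs have lost one of the four spares. Choose distinct pairs $U_1,U_2,U_3$ such that the four spares between $X_j$ and $U_j$ are unused.

For $i=1,2$, apply a transfer to the marks $U_i$, $\{x_i,\bar x_i\}$ and $Z_i$. It creates a mark $\{x_i,\hat z_i\}$, where $\hat z_i$ is the copy of $z_i$ in the mark $Z_i$. A third transfer, applied to $U_3$, $\{x_1,\hat z_1\}$ and $\{x_2,\hat z_2\}$, creates $\{x_1,x_2\}$. Reserve this mark for its request and do not touch it again in this step.

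**Step 4: insert the remaining edges.** Fix a short pair $U$. Step 3 used cherries with ends $U$ four at a time, so an even number are unused. These include all spacers with ends $U$.

List their centres in increasing order and split the list into consecutive pairs. By the spacer property, paired centres $v,w$ differ by at most $2L$. A handle between the marks $U$ and $\{v^*,w^*\}$ inserts exactly their two cherries and keeps both marks. Doing this for every such pair and every $U$ uses all remaining edges of $H$.

**Step 5: merge the copies.** For each matched pair of joins, splice the two marks reserved for it. The joins of each label form a path, so the ends of a join are still distinct when it is processed.

Afterwards every vertex of $H$ has exactly one copy and every edge is used. Since $H$ is connected, we have a quadrangular embedding of $H$ in a connected surface. This surface has the Euler characteristic and orientability of $\Sigma$, so it is $\Sigma$. The unmarked faces of $S$ have survived.

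**Face-simplicity.** If two faces share two consecutive edges, the vertex between those edges has degree two. It therefore suffices to exclude *twisted pairs*: two faces whose common edges are exactly two opposite edges.

The boundaries of a twisted pair have the form $uvwx$ and $uvxw$. Their union is $K_4$. Moreover, however they are directed, one common edge is traversed in the same direction by both. By (d), $S_1$ has no twisted pair.

A handle creates no twisted pair. In a face of (2), each pair of opposite edges consists of one new and one old edge. A twisted partner would thus be another face of (2), sharing both a new and an old edge with it. The first two faces of (2) share no new edge, and neither do the last two. An old edge common to one of the first two and one of the last two would join $\{x,y\}$ to $\{u,w\}$, and there was no such edge.

Finally, the faces spliced in Step 5 consist of edges of $G$, and hence so do the faces created there. Every edge of $G$ is traversed in opposite directions by its two faces. So splicing creates no twisted pair either. ∎

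## 5. Proofs of Theorems 1 and 4

**Lemma 8.** *A quadrangulation with $N$ vertices and $\chi\le0$ has a marking with $N$ marks that covers every vertex.*

*Proof.* It suffices to assign distinct incident faces to the vertices. We verify Hall's condition [3]. Let $X$ be a set of vertices and $F$ the set of faces meeting $X$. If $F$ contains every face, then $|F|=N-\chi\ge|X|$.

Otherwise, consider the subgraph induced by $F$ in the dual, which is a connected 4-regular multigraph. A component of this subgraph with $k$ vertices has at most $2k-1$ edges. Its cycle space over $\mathbb F_2$ thus has dimension at most $k$. The edge stars at the vertices of $X$ give cycles of the subgraph. They are linearly independent, because $X$ is a proper subset of the vertices of a connected graph. Hence $|X|\le|F|$. ∎

For $k\ge3$, define a spherical quadrangulation $W_k$ as follows. Take the prism formed by cycles $a_1\dots a_{2k}$ and $b_1\dots b_{2k}$ and the edges $a_ib_i$. In the first $2k$-face, add a vertex $p$ adjacent to $a_1,a_3,\dots,a_{2k-1}$. In the second, add the chords $b_ib_{2k+1-i}$ for $2\le i\le k-1$.

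Mark $\{a_i,b_{i+1}\}$ in each side face of the prism, with indices modulo $2k$. These marks cover each vertex other than $p$ exactly once. The graph $W_k-p$ is bipartite, has $2k$ vertices in each part, and has maximum degree at most four.

**Proof of Theorem 1.** We construct a patch $S_0$ in $G$ to which Proposition 7 applies.

In case (A), let $V=V(G)$ and start with the empty patch.

In case (B), the minimum degree is at least three. Let $p$ be a vertex of minimum degree $k$, and put $V=V(G)\setminus\{p\}$. Write $\bar d$ for degree in the complement of $G$. For distinct $x,y\in V$,
$$\bar d(p)+\bar d(x)+\bar d(y)\le(n-4)+3.$$
Since $\bar d(p)$ is the largest term, $\bar d(x)+\bar d(y)\le2n/3$. Thus $\delta_2(G-p)\ge n/3-3$. Call a vertex *ordinary* if $\bar d\le\sqrt n$. All but at most $2\sqrt n$ vertices are ordinary.

We make $W_k$ into a patch. Label its apex by $p$, and label the neighbours of the apex bijectively by $N(p)$. Label the other vertices $q$ one at a time. Choose for $q$ an ordinary label in $V$ that:

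- is joined by unused edges to the labels of all previously labelled neighbours of $q$;
- differs from all labels already assigned at distance two from $q$ in $W_k-p$;
- has so far been assigned fewer than 100 times.

The second rule ensures that the labelled neighbours of any vertex have distinct labels. Together with the first, it makes the labelling injective on edges.

The vertex $q$ has at most four neighbours, and at most two of them have labels that are not ordinary. Each label in $V$ is incident with $O(1)$ used edges. At most $4n/100$ labels are excluded by the third rule. So at least $n/3-n/25-O(\sqrt n)>0$ choices remain. In case (B) we start with this patch.

In either case, if $\Sigma$ is nonorientable, find a $K_{5,5}$ among the unused edges on $V$ by the Kővári–Sós–Turán theorem. Use it to add, as a new component, Ringel's embedding of $K_{4,4}$ if $\chi(\Sigma)$ is even, or of $K_{4,5}$ if $\chi(\Sigma)$ is odd. Mark this component by Lemma 8.

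The resulting patch $S_0$ satisfies (a) and (d). Its marks cover exactly the vertices with labels in $V$. Every label in $V$ has load $O(1)$ and is incident with $O(1)$ used edges. Proposition 7 applies with $H=G$, taking $\rho=\frac12n^{-1/12}$ in case (A) and $\rho=1/4$ in case (B). ∎

**Proof of Theorem 4.** In both classes of embeddings every face has length at least four. Hence $\chi\le n-m/2$, which gives the lower bounds.

Let $\Sigma$ be the surface of the desired orientability with largest Euler characteristic subject to this inequality. Put $k=2(n+1-\chi(\Sigma))-m$, so that $k\in\{2,3,4,5\}$. If $k=2$, apply Theorem 1.

Suppose $k\ge3$. The graph $G$ has at least $\frac12n^{23/12}$ edges, and $23/12>19/10$. So it contains $K_{10,10}$, and hence a copy of $W_k-p$. Add a new vertex $p$ and $k$ edges to complete this copy to $W_k$, and call the enlarged graph $H$. Then $|V(H)|-|E(H)|/2=\chi(\Sigma)$.

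Apply Proposition 7 to $H$ with $V=V(G)$, $\rho=\frac12n^{-1/12}$ and the patch $W_k$, adding a nonorientable component as above if necessary. Deleting $p$ merges its $k$ faces into one disc of boundary length $2k$. All other faces have length four. ∎

## 6. Counting

The *face set* of a patch in a graph is the set of 4-cycles that are images of its faces. Put $s=n^2/\sqrt{\log n}$.

**Lemma 9.** *Uniformly over all graphs $F$ on $n$ vertices, there are at least $n^{|E(F)|-o(n^2)}$ orientable patches in $F$ with distinct face sets, each having a marking with at most $s$ marks that covers every vertex.*

*Proof.* Put $\varepsilon=1/\log n$. If $|E(F)|\le\varepsilon n^2$, the empty patch suffices. Otherwise let $k=\lceil(|E(F)|-\varepsilon n^2)/4\rceil$.

A graph on $n$ vertices with at least $\varepsilon n^2$ edges has largest eigenvalue at least $2\varepsilon n$. It therefore has at least $(2\varepsilon n)^4$ closed walks of length four, of which at most $2n^3$ repeat a vertex. So there are at least $(\varepsilon n)^{4k}$ sequences of $k$ edge-disjoint 4-cycles in $F$, each cycle written as an ordered quadruple.

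Such a sequence defines an oriented subgraph of $F$, and there are at most $3^{\binom n2}\le2^{n^2}$ of these. Hence some family $\mathcal A$ of at least
$$M=(\varepsilon n)^{4k}2^{-n^2}$$
sequences all define the same oriented subgraph.

Given $\alpha,\beta\in\mathcal A$, take one square for each cycle of $\alpha$ and one for each cycle of $\beta$. Glue them along equally labelled edges, matching the labels of the ends. This gives a closed surface. It is orientable, as we see by directing the $\alpha$-squares forwards and the $\beta$-squares backwards. Its edges map injectively to $F$, so it is a patch. Each of its vertices is a cyclic chain of corners, alternating between $\alpha$-squares and $\beta$-squares.

Fix $\alpha$ and reveal the cycles of $\beta$ in order. Call a step *closing* if it completes one of these cyclic chains. Suppose it does so with the corner $a\to v\to b$. A square has only one corner labelled $v$, so all other corners of the chain were already known. Following them from the edge $av$ determines $b$. Thus, given the earlier steps, a closing step has at most $4n^3$ possibilities.

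If the patch has more than $s$ vertices, then at least $s/4$ steps are closing. The number of such $\beta$ is at most
$$2^kn^{4k}(4/n)^{s/4}=n^{4k}\exp\!\left(-\Omega\big(n^2\sqrt{\log n}\big)\right).$$
This is less than $M/2$, since $M=n^{4k}\exp(-O(n^2\log\log n))$. Therefore at least $M^2/2$ pairs $(\alpha,\beta)$ give patches with at most $s$ vertices.

From each such patch, delete the components with $\chi>0$. These have fewer faces than vertices, so at most $s$ faces are deleted. Lemma 8 provides the required marking of what remains.

It remains to bound the number of pairs $(\alpha,\beta)$ giving one face set. Choose the positions of the deleted cycles, the quadruples in those positions, and one of at most $16k$ quadruples for each other position. Since $k\le n^2/8$, the number of pairs is at most
$$2^{2k}n^{4s}(16k)^{2k}\le n^{4k+o(n^2)}.$$
As $M^2/2=n^{8k-o(n^2)}$, we obtain at least $n^{4k-o(n^2)}=n^{|E(F)|-o(n^2)}$ face sets. ∎

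**Proof of Theorem 2.** Here $m=\Theta(n^2)$. For $n\ge5$, a quadrangulation has $m/2$ distinct facial cycles, and these determine it up to isomorphism. So the number of quadrangulations with $n$ vertices and $m$ edges, taken over all graphs, is at most
$$\binom{n^4}{m/2}\le(2en^4/m)^{m/2}=n^{(1+o(1))m}. \tag{5}$$

For the lower bound, take $V$ and $S_0$ from the proof of Theorem 1. The graph $G_0$ of unused edges on $V$ has $m-O(n)$ edges, and $\delta_2(G_0)\ge\rho_0n$ for a constant $\rho_0>0$.

Fix $0<\theta<1$. Keeping each edge of $G_0$ independently with probability $\theta$ shows that $G_0$ has a spanning subgraph $R$ with
$$|E(R)|\le\theta n^2,\qquad\delta_2(R)\ge\rho_1n,\qquad\text{where }\rho_1=\theta^2\rho_0/2.$$
Put $\eta=\kappa\rho_1^7/4$ and $q=\lceil2/\eta\rceil$. Number the vertices, and partition the edges $ij$ of $G_0-E(R)$ according to $i+j$ modulo $q$. This gives graphs $F_1,\dots,F_q$, each of maximum degree at most $\eta n$.

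We choose marked patches $P_1,\dots,P_q$ in turn. Before choosing $P_i$, delete from $F_i$ all edges at labels whose total load in $P_1,\dots,P_{i-1}$ is at least $\eta n$. There are at most $2qs/(\eta n)=o(n)$ such labels, so $o(n^2)$ edges are deleted. Lemma 9 then gives at least $n^{|E(F_i)|-o(n^2)}$ choices for $P_i$.

A vertex of degree $d$ lies on $d$ faces, so $P_i$ adds at most $\eta n$ to any load. The disjoint union $P$ of the $P_i$ therefore has all loads at most $2\eta n$. Since the $F_i$ are edge-disjoint, we obtain at least
$$n^{m-\theta n^2-o(n^2)}$$
such patches $P$ with distinct face sets.

Each $P$ is orientable, and so has even Euler characteristic. It uses no edge of $R$. Hence Proposition 7 applies, with parameter $\rho_1$, to the disjoint union of $S_0$ and $P$. It gives a face-simple quadrangular embedding of $G$ in $\Sigma$ containing all but at most $qs$ faces of $P$.

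A given final face set arises from at most $2^m(n^4+1)^{qs}=n^{o(n^2)}$ face sets of patches $P$. Each isomorphism class of embeddings accounts for at most $n!$ final face sets. So there are at least $n^{m-\theta n^2-o(n^2)}$ nonisomorphic embeddings. Since $\theta$ is arbitrary, the theorem follows. ∎

**Proof of Corollary 3.** Put $n=n(\Sigma)$ and $m=2n-2\chi(\Sigma)$. The stated numbers of vertices and edges are necessary by (1).

For large $\gamma$, the formula for $n(\Sigma)$ says that
$$\tfrac12(n-1)(n-6)<-2\chi(\Sigma)\le\tfrac12n(n-5).$$
Equivalently, $0\le\binom n2-m\le n-4$. So every graph with $n$ vertices and $m$ edges satisfies (B), and Theorem 1 proves sufficiency.

By Theorem 2 and (5), the number of minimal quadrangulations is $n^{(1+o(1))m}$. Since $n\sim2\sqrt\gamma$ and $m\sim2\gamma$, this equals $\gamma^{(1+o(1))\gamma}$. ∎
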